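\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sH}{\mathsf H}
\newcommand{\sO}{\mathsf O}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title[Equalities of skew Schur functions]{Equalities of skew Schur functions\\ from a gradient formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the gradient of a suitably normalized skew Schur function is a product of two series, one read from each end of the diagram. We use this to find all diagrams with the same skew Schur function as a given connected diagram, whenever a longest component of its core lies at one end and no equivalent component lies at the other. For these diagrams the only equalities are those predicted by McNamara and van Willigenburg, and the size of each equivalence class is a power of two.
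\end{abstract}
\maketitle

Lam, Lauve, and Sottile~\cite{LLS} derived identities among skew Schur functions from the action of the Hopf algebra of symmetric functions on itself. The simplest identities of all, the equalities $s_D=s_E$, have never been classified. Billera, Thomas, and van Willigenburg~\cite{BTW} classified them for ribbons. Reiner, Shaw, and van Willigenburg~\cite{RSW} reduced the problem to connected diagrams and constructed further equalities, as did Yeats~\cite{Y} by Hopf methods. McNamara and van Willigenburg~\cite[Conj.~5.7]{MW} conjectured that every equality comes from rotating factors in a composition of diagrams, and that the size of every equivalence class is a power of two. The problem is still described as open in~\cite{CP}.

The difficulty is to show that no other equalities occur. We do so for a family of diagrams of unbounded thickness. The \emph{core} of a connected diagram is what remains after its southeast rim is removed. Our hypothesis is that some component of the core with the largest number of diagonals lies at one end of the diagram, and that no component with the same skew Schur function lies at the other end. The core may have any number of components, and they may all be equal. We do not prove the conjecture in general; Remark~\ref{rem:limits} explains what is missing.

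We first prove a formula, valid for every connected diagram, for the action of the primitive symmetric functions. We then apply it to a decreasing sequence of subvarieties of the hypersurface $s_D=0$, which leads to the classification in Theorem~\ref{th:main}.

\section{A gradient formula}\label{sec:gradient}

We follow the notation of~\cite[Ch.~I]{Mac}. Put $h=1+h_1z+h_2z^2+\dotsb$ and $K_m=\Q(h_1,\dotsc,h_m)$.

Our words use the four subsets of $\{1,2\}$ as letters,
\[
  \sU=\{1,2\},\qquad \sV=\{1\},\qquad \sH=\{2\},\qquad \sO=\varnothing .
\]
Their \emph{rises} are $1,0,0,-1$, and the rise of a word is the sum of the rises of its letters. The word $u^*$ is obtained by reversing $u$ and exchanging $\sU$ with $\sO$. A \emph{Motzkin word} has rise zero and no prefix of negative rise. It is uniquely a concatenation of \emph{pieces}, each of which is either a \emph{flat} ($\sH$ or $\sV$) or a \emph{block} $\sU b\sO$ with $b$ a Motzkin word. The \emph{size} of this block is one more than the length of $b$, and flats have size zero.

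A connected skew diagram $D$ with $n$ diagonals lies between two lattice paths. Number their steps $0,\dotsc,n$ from the southwest, and let $I$ and $J$ be the sets of north steps of the upper and lower path. The Jacobi-Trudi formula is $s_D=\det(h_{j-i})_{i\in I,\,j\in J}$. Form the word whose $i$th letter contains $1$ when $i\in I$ and contains $2$ when $i\notin J$. It equals $\sU w\sO$ for a Motzkin word $w=w_1\dotsb w_{n-1}$, and $D\mapsto w$ is a bijection from connected diagrams to Motzkin words. The rotation $D^*$ of $D$ by $180^\circ$ corresponds to $w^*$.

Write $s_w$ for $s_D$. The blocks $\sU b\sO$ of $w$ encode the components of the core of $D$, and the size of a block is the number of diagonals of its component. Let $s^\circ_w$ be the product of the $s_b$ over these blocks. Two diagrams, or Motzkin words, are \emph{equivalent} if their skew Schur functions are equal. Blocks $\sU b\sO$ and $\sU c\sO$ are equivalent if $s_b=s_c$. We use the theorem of~\cite[\S6]{RSW} that each $s_w$ is an irreducible polynomial in $h_1,h_2,\dotsc$.

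A pair $(f,F)$ of series modulo $z^{m+1}$ is \emph{supported on} a word $u=u_0\dotsb u_m$ if $f_i=0$ whenever $1\notin u_i$ and $F_i=0$ whenever $2\notin u_i$. Set
\[
  \Sol(u)\ :=\ \{f \bmod z^{m+1} \mid (f,hf)\text{ is supported on }u\}.
\]
The pairs supported on $u^*$ form the annihilator of those supported on $u$ under the nondegenerate form
\begin{equation}\label{eq:form}
  \langle (f,F),(g,G)\rangle\ :=\ [z^m]\,(fG-Fg).
\end{equation}

Let $w$ be a Motzkin word of length $n-1$. The equations for an element of $\Sol(\sU w)$ with constant term $1$ can be solved one piece at a time, as they form a block triangular system with determinant $s^\circ_w$. Let $f_w$ be the unique solution, a polynomial of degree less than $n$. If position $j$ belongs to a piece ending at position $t$, then $[z^j]f_w$ depends only on $w_1\dotsb w_t$ and lies in $K_t$. By Cramer's rule,
\begin{equation}\label{eq:R}
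  R_w\ :=\ [z^n]\,hf_w\ =\ \pm\, s_w/s^\circ_w\ \in\ h_n+K_{n-1}.
\end{equation}
Thus $\pm s^\circ_w$ is the coefficient of $h_n$ in $s_w$. Irreducibility now has two consequences. First, $w$ and $v$ are equivalent if and only if $R_w=R_v$. Second, equivalent words have the same length and the same multiset of blocks, up to equivalence.

\begin{theorem}[Gradient formula]\label{th:gradient}
For every Motzkin word $w$ of length $n-1$,
\[
  \sum_{k=1}^n \frac{\partial R_w}{\partial h_k}\,z^{n-k}\ \equiv\ f_w\,f_{w^*} \pmod{z^n}.
\]
Consequently, Motzkin words $w,v$ of length $n-1$ are equivalent if and only if
\begin{equation}\label{eq:criterion}
  f_w\,f_{w^*}\ \equiv\ f_v\,f_{v^*}\pmod{z^n}.
\end{equation}
\end{theorem}

\begin{proof}
Put $f=f_w$ and $g=f_{w^*}$, and write $hf\equiv F+R_wz^n \pmod{z^{n+1}}$ with $\deg F<n$. Apply $\partial=\partial/\partial h_k$, multiply by $g$, and take the coefficient of $z^n$. This gives
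\[
  \partial R_w\ =\ [z^{n-k}]\,fg\ +\ \langle(\partial f,\partial F),(g,hg)\rangle .
\]
The last term vanishes, since $(\partial f,\partial F)$ is supported on $\sO w\sO$ and $(g,hg)$ is supported on $\sU w^*\sU$. The second assertion follows because $R_w$ is homogeneous of degree $n>0$, where $\deg h_k=k$, and so is determined by its partial derivatives.
\end{proof}

For the $2\times2$ square we have $w=w^*=\sU\sO$, $f_w=1-(h_2/h_1)z$, and $R_w=h_3-h_2^2/h_1$.

\begin{remark}
In the action of~\cite[\S1]{LLS}, the primitive element $p_k$ is the derivation $h_j\mapsto h_{j-k}$. Theorem~\ref{th:gradient} therefore says that $p_k\rightharpoonup R_w=[z^{n-k}]\,hf_wf_{w^*}$. The theorem is a form of Jacobi's formula for the derivative of a determinant, and $f_w$ is a Pad\'e denominator with prescribed support. For the relation between Toeplitz cofactors and skew Schur functions, see~\cite{MM}.
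\end{remark}

\section{Application to initial pieces}\label{sec:pieces}

Let $x$ be a Motzkin word of length $a-1$ and $P$ a piece. Define $\gamma(x;P):=[z^a]f_{xP}$, and write $\gamma(P)$ when $x$ is empty. Then
\begin{equation}\label{eq:gamma}
  \gamma(x;\sH)=0,\qquad \gamma(x;\sV)=-R_x,\qquad
  \gamma(x;\sU b\sO)=-R_{x\sH b}/R_b .
\end{equation}
For the last formula, note that $f_{x\sH b}+\lambda z^af_b$ satisfies all the equations for $f_{x\sU b\sO}$ except the final one, which reads $R_{x\sH b}+\lambda R_b=0$. If $P$ has size $\ell$, then $\gamma(x;P)\in K_{a+\ell}$. If moreover $P=\sU b\sO$, then
\begin{equation}\label{eq:top}
  \partial\gamma(x;P)/\partial h_{a+\ell}\ =\ -1/R_b .
\end{equation}

\begin{lemma}\label{lem:two}
If $\gamma(x;P)=\gamma(x;Q)$, then $P=Q$. Hence, for distinct Motzkin words $w,v$ of equal length, the order of $f_w-f_v$ at $z=0$ is the position at which their first unequal pieces begin.
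\end{lemma}

\begin{proof}
We induct on the size of $P$, for all $x$ at once. By~\eqref{eq:gamma} and~\eqref{eq:top}, the only case to consider is that of blocks $P=\sU b\sO$ and $Q=\sU c\sO$ of the same size $\ell$, with $R_b=R_c$ and $R_{x\sH b}=R_{x\sH c}$. As $f_{(x\sH b)^*}\equiv f_{b^*}\pmod{z^\ell}$, and likewise for $c$, two applications of~\eqref{eq:criterion} give
\[
  f_{x\sH b}/f_{x\sH c}\ \equiv\ f_{c^*}/f_{b^*}\ \equiv\ f_b/f_c \pmod{z^\ell}.
\]
Suppose that $b\neq c$, and that their first unequal pieces begin at position $j<\ell$. By induction, $f_b/f_c-1$ has order exactly $j$. But $f_{x\sH b}/f_{x\sH c}-1$ has order at least $a+j$, a contradiction.
\end{proof}

\begin{corollary}
If $w\neq v$ are equivalent, then their longest common initial sequence of pieces has as many letters as their longest common final sequence of pieces.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:two} to both sides of $f_w/f_v\equiv f_{v^*}/f_{w^*}$.
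\end{proof}

\begin{lemma}\label{lem:four}
Let $B$ be a block of size $\ell$. Let $P,Q,Q'$ be pieces of size at most $\ell$, not all equivalent to $B$. If
\[
  \gamma(B)+\gamma(P)\ =\ \gamma(Q)+\gamma(Q'),
\]
then $(Q,Q')$ is $(B,P)$ or $(P,B)$.
\end{lemma}

\begin{proof}
Differentiate with respect to $h_{\ell+1}$ and use~\eqref{eq:top}. Distinct elements of $h_\ell+K_{\ell-1}$ have linearly independent reciprocals, so the two sides involve equally many blocks equivalent to $B$. By hypothesis this number is one. Say $B=\sU b\sO$ and $Q=\sU c\sO$ are equivalent, while $P$ and $Q'$ are not equivalent to $B$.

By~\eqref{eq:R} and~\eqref{eq:gamma}, $\gamma(\sU y\sO)=\pm s_{\sH y}/s_y$ for any Motzkin word $y$. Hence $\gamma(Q')-\gamma(P)$ has denominator prime to $s_b$, while $\gamma(B)-\gamma(Q)$ has denominator dividing $s_b$. Their common value is therefore a polynomial. It has degree one, so it equals $\lambda h_1$ for some $\lambda\in\Q$, and
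\[
  \pm s_{\sH b}\pm s_{\sH c}\ =\ \lambda h_1s_b .
\]

The largest number of factors $h_k$ ($k\geq1$) in a monomial of $s_D$ is the number of rows of $D$. Indeed, the diagonal term of the Jacobi-Trudi determinant does not cancel, since it alone minimizes the sum of the squares of the subscripts. So the diagrams of $b$, $c$, $\sH b$, and $\sH c$ all have the same number $m$ of rows, and $h_1s_b$ has a monomial with $m+1$ factors. Thus $\lambda=0$, and Lemma~\ref{lem:two} gives $Q=B$ and $Q'=P$.
\end{proof}

\section{Pairs of words with the same locus}\label{sec:twins}

Fix a block $B=\sU b\sO$ of size $\ell$, and a piece $B'$ of size at most $\ell$ that is not equivalent to $B$. Fix also $n>\ell$. In this section $h$ is a point $(h_1,\dotsc,h_n)$ of the open set $\mathcal U\subset\C^n$ on which $s_c\neq0$ for every block $\sU c\sO$ of size at most $\ell$. Membership in $\mathcal U$ depends only on $h_1,\dotsc,h_\ell$.

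A \emph{stopped word} is a word
\begin{equation}\label{eq:stopped}
  u\ =\ u_0\dotsb u_n\ =\ \sU\,x_1\,\sO\,x_2\,\sO\dotsb x_m\,\sO,
\end{equation}
where the $x_i$ are Motzkin words whose pieces have size at most $\ell$. Its \emph{stops} are the positions of the $m$ displayed letters $\sO$. These are the positions $t$ at which the rise of $u_1\dotsb u_t$ reaches a new negative minimum. Let $T$ be the set of stops and put $S=n-T$. Then $S$ is the set of positions of the displayed letters $\sU$ in
\[
  u^*\ =\ \sU\,x_m^*\dotsb\sU\,x_2^*\,\sU\,x_1^*\,\sO .
\]
Replacing some of $u_1,\dotsc,u_n$ by subsets yields another stopped word. This is because every nonempty suffix of $u_1\dotsb u_n$ still has negative rise, and each remaining $\sU$ is matched by an $\sO$ no later than before.

The \emph{locus} of $u$ is $Y(u):=\{h\in\mathcal U\mid \Sol(u)\neq0\}$. Solving one piece at a time shows that, for $h\in Y(u)$, the space $\Sol(u)$ is spanned by one series $f_u$ with constant term $1$. It also shows that $Y(u)$ is defined by one equation for each stop $t$, which expresses $h_t$ as a function of $h_1,\dotsc,h_{t-1}$ that is regular on $\mathcal U$. The first of these equations is $R_{x_1}=0$. If all stops exceed $\ell$, then $Y(u)$ is smooth and irreducible, with the $h_j$ for $j\notin T$ as coordinates.

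\begin{lemma}\label{lem:conormal}
Suppose that all stops of $u$ exceed $\ell$, and let $h\in Y(u)$. The orders of the nonzero elements of $\Sol(u^*)$ form the set $S$. The space $f_u\Sol(u^*)$ depends only on the variety $Y(u)$ and the point $h$.
\end{lemma}

\begin{proof}
The space of all pairs $(f,hf)$ has dimension $n+1$ and is its own annihilator under~\eqref{eq:form}. It meets the $(n+2-m)$-dimensional space of pairs supported on $u$ in a line. Passing to annihilators gives $\dim\Sol(u^*)=m$. As the equations belonging to each piece are nonsingular, a nonzero element of $\Sol(u^*)$ has its order in $S$. Since $|S|=m$, every element of $S$ occurs.

View tangent vectors to $Y(u)$ at $h$ as series without constant term. Together with $h$ they span a space $\Theta$ of dimension $n+1-m$. For $\eta\in\Theta$ we have $\eta f_u=\dot F-h\dot f$ for some pair $(\dot f,\dot F)$ supported on $u$. For tangent vectors this follows by differentiating $(f_u,hf_u)$, and for $\eta=h$ we take $(0,hf_u)$. Therefore $[z^n]\,\eta f_ug=0$ for all $g\in\Sol(u^*)$. Comparing dimensions, $f_u\Sol(u^*)$ is the annihilator of $\Theta$ under the pairing $(\eta,\xi)\mapsto[z^n]\,\eta\xi$.
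\end{proof}

Call stopped words $u,u'$ \emph{twins} if $u$ begins with $\sU B$, $u'$ begins with $\sU B'$, and $Y(u)=Y(u')$. The stops of $u$ then exceed $\ell+1$. At a stop $t$ of $u'$, the coordinate $h_t$ is determined on the locus by $h_1,\dotsc,h_{t-1}$, so $t$ is a stop of $u$. Comparing dimensions, twins have the same set $T$ of stops. Comparing their first equations, in the notation of~\eqref{eq:stopped},
\begin{equation}\label{eq:first}
  x_1\text{ is equivalent to }x_1' .
\end{equation}
By Lemma~\ref{lem:conormal}, at every point of the locus we have
\begin{equation}\label{eq:conormal}
  f_u\Sol(u^*)\ =\ f_{u'}\Sol(u'^*).
\end{equation}

\begin{lemma}\label{lem:local}
Let $u,u'$ be twins and $r\in S$. Then position $r$ is followed by $B$ in $u'^*$ and by $B'$ in $u^*$. In particular, distinct stops are at least $\ell+2$ apart.
\end{lemma}

\begin{proof}
If $\ell+2$ were a stop, then $x_1=B$. By~\eqref{eq:first}, $x_1'$ would be a single block equivalent to $B$, although it begins with $B'$. So all stops are at least $\ell+3$, and an identity between elements of $K_{\ell+2}$ that holds on the locus holds in $K_{\ell+2}$.

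Suppose first that $r+1\notin S$. Let $C$ and $C'$ be the pieces following position $r$ in $u'^*$ and $u^*$. By Lemma~\ref{lem:conormal} and~\eqref{eq:conormal}, there are $g\in\Sol(u'^*)$ and $g'\in\Sol(u^*)$ with leading term $z^r$ such that $gf_{u'}=g'f_u$. Their next coefficients are $\gamma(C)$ and $\gamma(C')$, so
\[
  \gamma(B)+\gamma(C')\ =\ \gamma(C)+\gamma(B').
\]
As $B'\neq B$, Lemma~\ref{lem:four} gives $C=B$ and $C'=B'$.

It remains to show that $r-1\notin S$ for such an $r$, for then $S$ contains no two consecutive integers. Suppose that $r-1\in S$. Choose $g,g'$ as before, but with leading term $z^{r-1}$ and with $[z^r]g=0$. For any piece $P$, the space $\Sol(\sU\sU P)$ is spanned by $f_{\sH P}$ and $zf_P$. Hence
\begin{align*}
  g\ &=\ z^{r-1}\bigl(1+\gamma(\sH;B)z^2+\dotsb\bigr),\\
  g'\ &=\ z^{r-1}\bigl(1+\lambda z+(\gamma(\sH;B')+\lambda\gamma(B'))z^2+\dotsb\bigr).
\end{align*}
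The equation $gf_{u'}=g'f_u$ gives $\lambda=\gamma(B')-\gamma(B)$ and
\[
  \gamma(\sH;B)+[z^2]f_{u'}-\gamma(\sH;B')\ =\ \gamma(B')^2-\gamma(B)^2+[z^2]f_u .
\]
The right side lies in $K_{\ell+1}$. Differentiate with respect to $h_{\ell+2}$, using~\eqref{eq:top}.

If $B'=\sU b'\sO$ is a block, then $[z^2]f_{u'}\in K_{\ell+1}$, and we obtain $1/R_b=0$ or $1/R_b=1/R_{b'}$. If $B'$ is a flat, then $[z^2]f_{u'}=\gamma(B';P)$ for the next piece $P$ of $u'$. We obtain $1/R_b=0$, or $1/R_b+1/R_c=0$ with $P=\sU c\sO$ of size $\ell$. All these equations are false, since $R_b\neq R_{b'}$ and both $R_b$ and $R_c$ lie in $h_\ell+K_{\ell-1}$.
\end{proof}

Given twins $u,u'$ and $r\in S$, their \emph{reduction at $r$} is the pair $\tilde u,\tilde u'$ with
\[
  \tilde u_i\ =\ u_i\cap (u'^*)_{i+r}
  \qquad\text{and}\qquad
  \tilde u'_i\ =\ u'_i\cap (u^*)_{i+r}
  \qquad(0\leq i\leq n-r),
\]
and with all other letters unchanged. The second formula is equivalent to
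\begin{equation}\label{eq:union}
  (\tilde u'^*)_{i+r}\ =\ (u'^*)_{i+r}\cup u_i .
\end{equation}

\begin{lemma}\label{lem:reduce}
A reduction of twins is a pair of twins.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, the new words still begin with $\sU B$ and $\sU B'$, and so they are stopped words. Their loci lie in $Y(u)$. A point of $Y(u)$ lies in $Y(\tilde u)$ exactly when $z^rf_u\in\Sol(u'^*)$, that is, when $z^rf_uf_{u'}$ belongs to the space~\eqref{eq:conormal}. This condition is symmetric in $u$ and $u'$, so $Y(\tilde u)=Y(\tilde u')$.
\end{proof}

\section{Equalities for diagrams with a longest component at one end}\label{sec:main}

A ribbon $\alpha$ is a sequence of cells, each immediately east or north of its predecessor. For a connected diagram $X$, the composition $\alpha\circ X$ of~\cite[\S2]{RSW} replaces each cell by a copy of $X$. The first cell of each copy is placed east or north, accordingly, of the last cell of the preceding copy. If $\alpha$ has Motzkin word $\alpha_1\dotsb\alpha_{m-1}$, a sequence of flats, and $X$ has Motzkin word $x$, then $\alpha\circ X$ has Motzkin word
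\begin{equation}\label{eq:comp}
  x\,\alpha_1\,x\,\alpha_2\dotsb\alpha_{m-1}\,x .
\end{equation}
By~\cite[\S\S3--4]{BTW}, a ribbon $\alpha$ has a unique irreducible factorization under $\circ$, and the ribbons equivalent to $\alpha$ are those obtained by rotating some of its factors. There are $2^{\kappa(\alpha)}$ of them, where $\kappa(\alpha)$ is the number of factors not fixed by rotation.

\begin{theorem}[Classification]\label{th:main}
Let $D$ be a connected skew diagram. Suppose that a component of its core with the largest number of diagonals meets the second diagonal of $D$, and that no component equivalent to this one meets the next-to-last diagonal. Write $D=\alpha\circ X$ with $\alpha$ a ribbon (possibly one cell) and $X$ as small as possible. Then $s_E=s_D$ if and only if
\[
  E=\beta\circ X\qquad\text{or}\qquad E=\beta\circ X^*
\]
for a ribbon $\beta$ equivalent to $\alpha$. There are exactly $2^{\kappa(\alpha)+1}$ such diagrams $E$.
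\end{theorem}

For example, the theorem applies to any chain of copies of a fixed $p\times q$ rectangle ($p,q\geq2$) and single cells, joined in the manner above, that begins with a rectangle and ends with a cell.

Let $w$ be the Motzkin word of $D$, of length $n-1$, and let $B$ and $B'$ be the first pieces of $w$ and $w^*$. The hypothesis says that $B$ is a block of the largest size $\ell$ occurring in $w$, and that $B'$ is not equivalent to $B$. Suppose that $s_E=s_D$. Then $E$ is connected, by irreducibility, and the pieces of its Motzkin word $v$ have size at most $\ell$. Apply Lemma~\ref{lem:four} to the coefficient of $z$ in~\eqref{eq:criterion}. After rotating $E$ if necessary, we find that $v$ begins with $B$ and $v^*$ begins with $B'$. As $R_w=R_v=R_{v^*}$, the words
\[
  u=\sU w\sO\qquad\text{and}\qquad u'=\sU v^*\sO
\]
are twins.

Reduce these twins at $0$, and then continue reducing until no reduction changes the pair. Letters only shrink, so this process ends. At each stage write $G$ for $u'^*$. Initially $G=\sU v\sO$. By~\eqref{eq:union}, after the first reduction $G$ contains both $\sU v\sO$ and $\sU w\sO$, letter by letter. Below, a flat of $w$ always means one of its pieces, and never a letter inside a block.

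\begin{lemma}\label{lem:flats}
After each reduction the following hold.
\begin{enumerate}
\item[(a)] The nonzero elements of $S$ are positions of flats of both $w$ and $v$. At all other positions in $[1,n-1]$, the words $G$, $w$, and $v$ agree.
\item[(b)] The stops less than $n$ are positions of flats of $w$. At all other positions in $[1,n-1]$, the words $u$ and $w$ agree.
\item[(c)] If the reduction was at $n-t$ and created the stop $j$, then $t-j$ is also a stop.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y$ be $w$ or $v$, and suppose that $G$ differs from $y$ within a block of $y$ that occupies positions $[a,e]$. Then $G_a\dotsb G_i$ has positive rise for all $a\leq i<n$, so $a\in S$. By Lemma~\ref{lem:local}, $B$ occupies positions $[a+1,a+\ell+1]$ of $G$. As $a<e\leq a+\ell$, the word $G$ has negative rise on $(e,a+\ell+1]$. This is impossible, because $y$ has nonnegative rise there. Thus $G$ arises from $\sU y\sO$ by changing some flats to $\sU$, and their positions are the nonzero elements of $S$.

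(b), (c) Statement (b) holds for the initial twins. Assume it for $u$, and suppose that the reduction at $r=n-t$ changes $u_j$. Use tildes for the objects after this reduction. By~\eqref{eq:union}, $\tilde G_{j+r}\neq G_{j+r}$. So (a) shows that $G_{j+r}$ is $\sH$ or $\sV$ and that $j+r\in\tilde S$. Hence $t-j\in\tilde T$, and it suffices to show that $w_j$ is a flat.

Suppose instead that $j$ lies in a block of $w$ occupying $[a,e]$. Then $e<t$, and by~\eqref{eq:union} the word $\tilde G$ contains the translate of this block by $r$. As $j+r\in\tilde S$, it follows that $\tilde G_{a+r}\dotsb\tilde G_i$ has positive rise for all $a+r\leq i<n$. Thus $a+r\in\tilde S$, and the spacing in Lemma~\ref{lem:local} forces $j=a$.

Every suffix of $\tilde u_1\dotsb\tilde u_a$ now has rise at most zero. The word $\tilde u$ has negative rise on $(a,e]$, as $w$ does. It also has negative rise on $(e,a+\ell+1]$, where it is contained in a proper suffix of the copy of $B$ that follows position $a+r$ in $\tilde G$. So $\tilde u$ has two stops in $(a,a+\ell+1]$, contradicting Lemma~\ref{lem:local}.
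\end{proof}

Let $\{n\}=T_0\subseteq T_1\subseteq\dotsb$ be the successive sets of stops. From now on $u$, $G$, $T$, and $S$ refer to the final pair, and $N$ is the greatest common divisor of $T$. Since no reduction changes this pair,
\begin{equation}\label{eq:stable}
  u_i\ \subseteq\ G_{i+r}\qquad\text{for all }r\in S\text{ and }0\leq i\leq n-r.
\end{equation}
Call the numbers $\min T_k$ the \emph{leading stops}. For a leading stop $t$, statement~\eqref{eq:first} and Lemma~\ref{lem:flats} show that
\begin{equation}\label{eq:border}
  w_1\dotsb w_{t-1}\ \text{ is equivalent to }\ w_{n-t+1}\dotsb w_{n-1}.
\end{equation}

The next lemma is a one-sided version of the periodicity argument of Fine and Wilf~\cite{FW}.

\begin{lemma}\label{lem:period}
Let $\varphi\colon\{0,\dotsc,n-1\}\to\Z$ satisfy $\varphi(i)\leq\varphi(i+n-t)$ for all $t\in T$ and $0\leq i<t$. Suppose that, for each leading stop $t$, the first $t$ values of $\varphi$ have the same sum as the last $t$ values. Then $\varphi$ has period $N$.
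\end{lemma}

\begin{proof}
Extend $\varphi$ to $\Z$ with period $n$. Then $\varphi(i)\leq\varphi(i-t)$ for $t\in T$ and $0\leq i<t$, with equality when $t$ is leading. If $\varphi$ is at most one of its translates throughout a full period, then the two are equal, as they have the same sum over that period.

We show by induction that every element of $T_k$ is a period. Let $T_{k+1}$ arise by reduction at $n-t$, where $t\in T_k$, and put $j=\min T_{k+1}$. If $j\in T_k$, it is a period. Otherwise $t-j\in T$ by Lemma~\ref{lem:flats}(c). As $t$ is a period, this gives $\varphi(i)\leq\varphi(i+j)$ for $0\leq i<t-j$. As $j$ is leading, $\varphi(i)=\varphi(i+j)$ for $-j\leq i<0$. These two ranges make up a full period, so $j$ is again a period. For any other $j'\in T_{k+1}$, the inequality $\varphi(i)\leq\varphi(i-j')$ holds on at least $j$ consecutive integers, so $j'$ is a period too.
\end{proof}

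\begin{proof}[Proof of Theorem~\ref{th:main}]
We apply Lemma~\ref{lem:period} three times.

First, let $\varphi(i)$ be $1$ if a block of $w$ equivalent to $B$ begins at position $i+1$, and $0$ otherwise. The condition on sums follows from~\eqref{eq:border}. To check the inequalities, let such a block $C$ begin at $a\leq t$, where $t\in T$, and put $r=n-t$. Then $a+\ell<t$, and by~\eqref{eq:stable} the word $G$ contains the translate of $C$ by $r$.

Suppose that $a+r\in S$. Then $G_{a+r+\ell+1}=\sO$ by Lemma~\ref{lem:local}, so $u_{a+\ell+1}=\sO$, and $C$ is followed immediately by a stop. But the same lemma shows that each stop of $u$ is preceded by the piece $B'^*$, which is not equivalent to $B$. Hence $a+r\notin S$, and the letter $\sU$ at position $a+r$ lies in a block of $G$. It is matched at distance at least $\ell$, while blocks have size at most $\ell$. That block is therefore the translate of $C$, and it is a block of $w$ by Lemma~\ref{lem:flats}(a). So $\varphi$ has period $N$. Since $\varphi(0)=1$, a block of $w$ begins after each multiple of $N$ less than $n$.

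Second, let $\varphi(i)$ be the rise of $w_1\dotsb w_i$. We have just seen that this vanishes on multiples of $N$. As $S$ and $T$ lie in $N\Z$, Lemma~\ref{lem:flats} and~\eqref{eq:stable} give
\begin{equation}\label{eq:incl}
  w_i\ \subseteq\ w_{i+n-t}\qquad\text{for }t\in T,\ \ 0<i<t,\ \ i\notin N\Z .
\end{equation}
This proves the inequalities for $\varphi$. The two sums to be compared count the cells in the cores of the two diagrams in~\eqref{eq:border}, so they are equal. Thus $\varphi$ has period $N$. As $\varphi(0)=\varphi(n-1)=0$, the word $w$ has a flat at each of $N,2N,\dotsc,n-N$. Moreover, the inclusions~\eqref{eq:incl} are equalities.

Third, let $\varphi(i)$ be $1$ if $i\notin N\Z$ and $w_i=\sV$, and $0$ otherwise. The hypotheses of Lemma~\ref{lem:period} now hold with equality. We conclude that $w$ has the form~\eqref{eq:comp} with $x$ of length $N-1$. By Lemma~\ref{lem:flats}(a), $v$ has this form with the same $x$.

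Call a divisor $M$ of $n$ \emph{admissible} if $w$ has the form~\eqref{eq:comp} with $x$ of length $M-1$. The theorem of Fine and Wilf~\cite{FW} says that a sequence with periods $M,M'$ and length at least $M+M'-d$, where $d=\gcd(M,M')$, has period $d$. For admissible proper divisors $M,M'$, apply this to the rises of the prefixes of $w$, and to $w$ with its letters at multiples of $d$ replaced by a blank. This shows that $d$ is admissible. So the least admissible divisor, which corresponds to $X$, divides $N$. Hence $E=\beta\circ X$ for some ribbon $\beta$.

The identity $s_xs_y=s_{x\sH y}+s_{x\sV y}$ of~\cite[\S4]{RSW} shows that the ring homomorphism $h_k\mapsto s_{(k)\circ X}$ sends $s_\beta$ to $s_{\beta\circ X}$ for every ribbon $\beta$. This homomorphism is injective. Indeed, if $X$ has $M$ diagonals, then by~\eqref{eq:R} the image of $h_k$ involves $h_{kM}$ and no later generator. Thus $\beta\circ X$ is equivalent to $\alpha\circ X$ exactly when $\beta$ is equivalent to $\alpha$. Since $(\beta\circ X)^*=\beta^*\circ X^*$ and rotation preserves skew Schur functions, this proves the classification.

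Finally, the Motzkin word of $\beta\circ X$ begins with $B$ and that of $\beta\circ X^*$ begins with $B'$. So the $2\cdot2^{\kappa(\alpha)}$ diagrams listed are distinct.
\end{proof}

\begin{remark}\label{rem:limits}
That the diagrams listed in Theorem~\ref{th:main} are equivalent was proved in~\cite{RSW}; the converse is the new part. Our hypothesis enters in two ways. The inequivalence of the two end pieces gives Lemma~\ref{lem:local}. The maximality of $\ell$ ensures that the determinants of all blocks involve only variables that remain free on each locus. A longer block could have a determinant that vanishes identically on a locus. Extending the method to the full conjecture of~\cite{MW} would require replacements for both steps. The results of Sections~\ref{sec:gradient} and~\ref{sec:pieces} do not depend on this hypothesis.
\end{remark}

\end{document}
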